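\documentclass[10pt]{amsart}

\usepackage[english]{babel}
\usepackage[all]{xy}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{num}[thm]{}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\dmgme}{DM_{gm}^{eff}\!(k)}
\newcommand{\dmgm}{DM_{gm}\!(k)}
\newcommand{\A}{\mathscr A}
\newcommand{\Aff}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\tra}{{}^t\!}
\newcommand{\pur}[1]{\mathfrak p_{(#1)}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\pplim}[1]{\underset{#1}{\text{``}\varprojlim\text{''}}\ }

\begin{document}

\title{Coniveau differentials and transposition with supports}
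\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of D\'eglise's theorem that the first differentials
of the coniveau spectral sequence of a realization of mixed motives
are Rost's divisor maps. The proof works with integral coefficients over
any perfect field. It uses neither Gysin morphisms of projective maps
nor the six operations, and comes down to one explicit homotopy.
\end{abstract}

\maketitle

\section*{Introduction}

Filtering the cohomology of a smooth scheme $X$ by codimension of support
produces the coniveau spectral sequence of Grothendieck and
Bloch--Ogus \cite{BO}. By purity, its first page is made of the cohomology
groups of the residue fields of $X$. The differentials are harder to
describe, because purity applies to smooth subschemes and the closure of
a point may be singular in codimension one.

In K-theory, Quillen recognized among these differentials the map which
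sends a rational function to its divisor \cite[\S 7, proof of 5.14]{Qui}.
Rost's cycle premodules \cite{Ros} carry the structure needed to write
such a map in general. Let $y$ be a point of codimension one in the
closure $Z$ of a point $x$. Each point $t$ above $y$ in the normalization
of $Z$ defines a valuation $v_t$ on $\kappa(x)$. For a cycle premodule
$\phi$, residues and norms then give a map
\begin{equation} \tag{$*$} \label{eq:Rost}
\sum_t N_{\kappa(t)/\kappa(y)} \circ \partial_{v_t}:
 \phi_*(\kappa(x)) \rightarrow \phi_{*-1}(\kappa(y)).
\end{equation}
Rost's divisor map $d^p_{X,\phi}$ has these components for $x$ of
codimension $p$, and no others.

Let $k$ be a perfect field, $\A$ a Grothendieck abelian category and
$H:\dmgm^{op} \rightarrow \A$ a cohomological functor on Voevodsky's
geometric motives. D\'eglise showed in \cite{Deg1} that the values of $H$
on function fields form cycle premodules $\hat H^{q,n}_*$.
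We give a new proof of the main result of his article \cite{Deg3}.

\begin{thm*}[{\cite[Prop. 2.7]{Deg3}}; Theorem \ref{thm:real} below]
For every smooth $k$-scheme $X$ and all integers $p,q,n$, the
differentials of the coniveau spectral sequence
$E_1^{p,q}(X,n) \Rightarrow H^{p+q,n}_*(X)$ satisfy
$$
d_1^{p,q}=d^p_{X,\hat H^{q,n}}.
$$
Consequently $\hat H^{q,n}_*$ is a cycle module.
\end{thm*}

Like D\'eglise, we prove the identity for motives, before applying $H$
(Theorem \ref{thm:mot}). Near $y$, the normalization
$\tilde Z \rightarrow Z$ extends to a quasi-finite morphism
$f:X' \rightarrow X$ of smooth schemes of the same dimension.
The transposed graph of $f$ need not be a finite correspondence, but it
defines a morphism of sheaves once supports are taken into account.
This morphism commutes with boundary maps for a formal reason: it is a
morphism of short exact sequences. It therefore carries the problem from
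$Z \subset X$ to the smooth subscheme $\tilde Z \subset X'$.
What remains is to see that it induces the norms on residue fields.
The homotopy \eqref{eq:homotopy} does this in all cases at once,
whatever the codimension, ramification or inseparability.

\subsubsection*{Organization of the paper}
Section \ref{sec:def} recalls the definitions and treats smooth supports.
Section \ref{sec:transp} constructs and computes the transpose, and
Section \ref{sec:diff} deduces the formula for motives.
Realizations are the subject of Section \ref{sec:real}.

\subsubsection*{Foreword}
The proof in \cite{Deg3} uses the Gysin morphism of
$\tilde Z \rightarrow X$. It depends on the composition theorem for Gysin
triangles and on the theory of Gysin morphisms of projective maps,
including their functoriality and their compatibility with residues
\cite[1.34, 2.7, 2.9, 2.13]{Deg2}. It also requires a comparison of Gysin
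morphisms with transposed graphs, carried out separately for separable
and purely inseparable extensions \cite[Lemma 1.12]{Deg3}.
None of these results is used here.

Later work treats such differentials through Borel--Moore homology,
where one can push forward along the normalization
(see \cite[\S 3]{Jin} and \cite{DFJ}). That approach rests on the six
operations. Morel's comparison of the Gersten and Rost--Schmid complexes
(\cite[Cor. 5.44]{Mor}, \cite[\S 6]{Bac}) is an analogous result for
strictly $\Aff^1$-invariant sheaves. These theories apply in settings
that ours does not reach. To obtain the theorem above from them, one must
still compare their transfers with transposed graphs.

Our argument borrows several ideas.
\begin{itemize}
\item The scheme $X'$ is a fibre product of the kind used by Quillen to
prove Gersten's conjecture \cite[\S 7, 5.11]{Qui}. We only need a
quasi-finite projection, so Noether normalization is unnecessary.
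\item Imposing finiteness on the support alone, and sheafifying for the
Nisnevich topology, is the idea behind Voevodsky's lemma on framed
correspondences \cite[\S 3]{GP}.
\item Our homotopy is defined on the deformation to the normal cone
\cite[chap. 5]{Ful}. The closest predecessor of Proposition
\ref{prop:key} is D\'eglise's compatibility of transposes with Gysin
triangles \cite[2.5.2]{Deg1}. In codimension one the proposition is a
form of Rost's rule (R3b), proved for motives in \cite{Deg1}.
We assume neither of these results.
\end{itemize}

\section*{Notations and conventions}

The field $k$ is perfect. Unless otherwise stated, schemes are separated
and of finite type over $k$, and closed subsets carry their reduced
structure. The set of points of codimension $p$ of $X$ is $X^{(p)}$.
We write $\tw n$ for the twist $(n)[2n]$.

For $X$ smooth, $L(X)$ is the Nisnevich sheaf with transfers represented
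by $X$. For $Z \subset X$ closed, we put $L_Z(X)=L(X)/L(X-Z)$.
The category $\dmgme$ embeds fully faithfully in that of motivic complexes
\cite[chap. 5, 3.2.6]{FSV}, where $L_Z(X)$ represents the relative motive
$M_Z(X)=M(X/X-Z)$. Hence morphisms and short exact sequences of such
sheaves give morphisms and distinguished triangles in $\dmgm$.
By Mayer--Vietoris,
$M_Z(X) \otimes M_{Z'}(X')=M_{Z \times Z'}(X \times X')$.
If $g:T \rightarrow Y$ is a finite flat morphism of smooth schemes,
its transposed graph induces $\tra g:M(Y) \rightarrow M(T)$.

A \emph{smooth pair} $(X,Z)$ of codimension $n$ is a smooth scheme with
a smooth closed subscheme of pure codimension $n$. The purity isomorphisms
$$
\pur{X,Z}:M_Z(X) \xrightarrow{\ \sim\ } M(Z)\tw n
$$
enter into the statement of the theorem. We use only their defining
properties \cite[Prop. 1.12]{Deg2}, in the following form.
\begin{itemize}
\item[(P1)] They are natural for morphisms
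$(X_1,Z_1) \rightarrow (X,Z)$ of smooth pairs of the same codimension
such that $Z_1=Z \times_X X_1$ as schemes.
\item[(P2)] Identify $M_0(\Aff^1)$ with $\ZZ\tw 1$ by $\pur{\Aff^1,0}$.
Then $\pur{Z \times \Aff^n,Z \times 0}$ is the identification
$M(Z) \otimes M_0(\Aff^1)^{\otimes n}=M(Z)\tw n$.\footnote{By
\cite[Ex. 1.15]{Deg2}, the normalization given there says that this map
is $1 \otimes \theta_n$, where $\theta_n$ is the unique lift of
$c_1(\cO(1))^n$ to a class on $\PP^n$ supported at the origin.
Lifting $c_1(\cO(1))$ to each of the $n$ coordinate hyperplanes through
the origin and multiplying gives $\theta_n=\theta_1^{\otimes n}$.}
\end{itemize}
By (P1) for open immersions, purity respects the decomposition of $Z$
into connected components.

An \'etale morphism $u:X_1 \rightarrow X$ is \emph{excisive} along $Z$
if $u^{-1}(Z) \rightarrow Z$ is an isomorphism. A \emph{chart} of a
smooth pair is a diagram of excisive morphisms
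$$
(X,Z) \longleftarrow (\Omega,Z) \longrightarrow (Z \times \Aff^n,Z \times 0).
$$
Charts exist near every point of $Z$
(cf. \cite[\S 3, proof of 2.23]{MV}). Indeed, choose \'etale coordinates
$X \rightarrow \Aff^m \times \Aff^n$ in which $Z$ is the inverse image of
$\Aff^m \times 0$. One obtains $\Omega$ from $X \times_{\Aff^m} Z$ by
removing the complement of the diagonal in $Z \times_{\Aff^m} Z$.

Finally, an assertion holds \emph{generically along} $Z \subset X$ if
there is a nowhere dense closed subset $\Sigma \subset Z$ such that it
holds after base change to any open subscheme of $X-\Sigma$.

\tableofcontents

\section{Motivic coniveau differentials}

\subsection{Definitions} \label{sec:def}

\subsubsection{The boundary of a triple}

\begin{num}
A \emph{triple} $(X,Z,Y)$ of codimension $p$ consists of closed subsets
$Y \subset Z \subset X$ such that $(X,Y)$ and $(X-Y,Z-Y)$ are smooth pairs
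of codimensions $p+1$ and $p$. It gives an exact sequence
\begin{equation} \label{eq:ses}
0 \rightarrow L_{Z-Y}(X-Y) \rightarrow L_Z(X) \rightarrow L_Y(X)
 \rightarrow 0,
\end{equation}
whose connecting morphism is the composite
$M_Y(X) \rightarrow M(X-Y)[1] \rightarrow M_{Z-Y}(X-Y)[1]$.
Through purity, this becomes a morphism
$$
d_{X,Z,Y}:M(Y)\tw{p+1} \rightarrow M(Z-Y)\tw p[1],
$$
natural under \'etale base change by (P1). For $p=0$ and $Z=X$, it is by
definition the \emph{residue} $\partial_{X,Y}$ of the divisor $Y$.
\end{num}

\begin{lm} \label{lm:smooth}
If moreover $(X,Z)$ is a smooth pair of codimension $p$, then
$d_{X,Z,Y}=\partial_{Z,Y}\tw p$ generically along $Y$.
\end{lm}
\begin{proof}
We may compare the two maps on one connected component of $Y$ at a time,
and by naturality we may work in a neighborhood of that component.
So we can assume that $(X,Z)$ and $(Z,Y)$ have charts. The first chart
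reduces us to $X=Z \times \Aff^p$. The triangle of \eqref{eq:ses} is then
the tensor product of $M(Z-Y) \rightarrow M(Z) \rightarrow M_Y(Z)$ with
$M_0(\Aff^p)=\ZZ\tw p$. On its first term, purity is the identity by (P2).
On the third we need $\pur{Z \times \Aff^p,Y \times 0}=\pur{Z,Y}\tw p$.
The second chart and (P1) reduce this to $Z=Y \times \Aff^1$, where it is
again (P2).
\end{proof}

\subsubsection{Generic motives and graded terms}

\begin{num}
We recall the definitions of \cite[\S 1]{Deg3}. For a finitely generated
extension $E/k$, the pro-motive $M(E)$ is the formal projective limit of
the motives of the nonempty open subschemes of a smooth model of $E$.
The \emph{norm} $\varphi_*:M(E) \rightarrow M(E')$ of a finite extension
$\varphi:E \rightarrow E'$ is the limit of the maps $\tra g$, for $g$ a
finite flat model of $\varphi$. If $v$ is the valuation of a connected
smooth divisor $T$ in a smooth model $W$ of $E$, the \emph{residue}
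$\partial_v:M(\kappa(v))(1)[1] \rightarrow M(E)$ is the limit of the
maps $\partial_{U,T \cap U}[-1]$, for $U \subset W$ open and meeting $T$.

Let $x \in X^{(p)}$ and $y \in X^{(p+1)}$. The motivic form of
\eqref{eq:Rost} is
\begin{equation} \label{eq:partial}
\partial^x_y=\sum_t \partial_{v_t} \circ \varphi_{t*}:
 M(\kappa(y))(1)[1] \rightarrow M(\kappa(x)).
\end{equation}
Here $t$ runs over the points above $y$ in the normalization of
$\overline{\{x\}}$, and $\varphi_t$ is the extension
$\kappa(y) \rightarrow \kappa(t)$. The sum is empty if
$y \notin \overline{\{x\}}$.
\end{num}

\begin{num} \label{num:gr}
Let $X$ be smooth. A \emph{flag} is a decreasing sequence $Z^*$ of closed
subsets of $X$ with $\mathrm{codim}\,Z^p \geq p$. Flags are ordered by
inclusion. The graded terms of the motivic coniveau exact couple are the
pro-motives
$$
Gr_p(X)=\pplim{Z^*} M_{Z^p-Z^{p+1}}(X-Z^{p+1}).
$$
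Its differential $d:Gr_{p+1}(X) \rightarrow Gr_p(X)[1]$ is the limit of
the connecting morphisms for $Z^{p+1} \subset Z^p \subset X$, restricted
to $X-Z^{p+2}$.

Since $k$ is perfect, the flags for which every $Z^p-Z^{p+1}$ is smooth
of pure codimension $p$ are cofinal. Applying purity to their connected
components gives an isomorphism with a product of pro-motives:
\begin{equation} \label{eq:gr}
Gr_p(X) \simeq \prod_{x \in X^{(p)}} M(\kappa(x))\tw p.
\end{equation}
Composing $d$ with the inclusion of the factor $y$ and the projection to
the factor $x$, we get its components
$$
d^x_y:M(\kappa(y))\tw{p+1} \rightarrow M(\kappa(x))\tw p[1].
$$
Put $Z=\overline{\{x\}}$ and $Y=\overline{\{y\}}$, and consider a flag as
above with $x \in Z^p$ and $y \in Z^{p+1}$. The inclusion is induced by
the small open neighborhoods $U$ of $y$, on which $Z^{p+1}$ coincides
with $Y$. The projection replaces the support $Z^p$ by $Z$.
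If $y \notin Z$, we can take $U$ disjoint from $Z$, so $d^x_y=0$.
If $y \in Z$, we obtain
\begin{equation} \label{eq:local}
d^x_y=\pplim{U \ni y} d_{U,Z \cap U,Y \cap U}.
\end{equation}
\end{num}

\subsection{Transposition with supports} \label{sec:transp}

\subsubsection{Construction}

\begin{df}
Let $X'$ and $X$ be smooth schemes of the same pure dimension, with closed
subsets $Z'$ and $Z$. We call $f:(X',Z') \rightarrow (X,Z)$
\emph{admissible} if $f:X' \rightarrow X$ is quasi-finite and restricts
to a finite morphism $Z' \rightarrow Z$.
\end{df}

Such an $f$ is flat \cite[6.1.5]{EGA}. We allow $Z'$ to be smaller than
$f^{-1}(Z)$.

\begin{lm} \label{lm:transp}
One can attach to every admissible $f$ a morphism of sheaves with
transfers $\tra f:L_Z(X) \rightarrow L_{Z'}(X')$ with the following
properties.
\begin{enumerate}
\item[(a)] If $f$ is finite, $\tra f$ is induced by the transposed graph.
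\item[(b)] It commutes with the projections obtained by decreasing the
supports.
\item[(c)] Let $u:X_1 \rightarrow X$ be a morphism, with $X_1$ smooth and
equidimensional. Let $X'_1$ be a smooth open subscheme of
$X_1 \times_X X'$ containing $X_1 \times_X Z'$, with projections $f_1$ to
$X_1$ and $u'$ to $X'$. Take the inverse images of $Z$ and $Z'$ as
supports. Then $f_1$ is admissible and
$\tra f \circ u_*=u'_* \circ \tra f_1$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $V$ be a smooth scheme with a morphism to $X$. Call \emph{finite part}
over $V$ an open subscheme $V' \subset V \times_X X'$ which is finite over
$V$ and contains $V \times_X Z'$. It is closed in $V \times X'$ and flat
over $V$. So its cycle $[V']$ is a finite correspondence from $V$ to $X'$,
and by flatness the formation of $[V']$ commutes with base change in $V$.
Two finite parts are both open and closed in $V \times_X X'$, so they
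differ by connected components which miss $V \times_X Z'$. Thus the class
of $[V']$ in $L_{Z'}(X')(V)$ does not depend on $V'$.

Finite parts exist Nisnevich locally on $X$. Indeed, over the
henselization of $X$ at a point, the quasi-finite separated scheme $X'$ is
the disjoint union of a finite scheme and a scheme with empty closed fibre
\cite[18.5.11]{EGA}. The second piece misses $Z'$, because $Z'$ is finite
over $X$. This decomposition spreads out to a Nisnevich neighborhood.

The classes $[V']$ therefore glue to a section of $L_{Z'}(X')$ over $X$,
that is, to a morphism $L(X) \rightarrow L_{Z'}(X')$. It vanishes on
$L(X-Z)$, since the empty scheme is a finite part over $X-Z$. This defines
$\tra f$. For (a), take $V'=X'$. For (b), a finite part remains one when
the support decreases. For (c), a finite part for $f_1$ over
$V \rightarrow X_1$ is also a finite part for $f$ over $V \rightarrow X$.
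\end{proof}

\subsubsection{Computation}

\begin{num}
Let $f:(X',T) \rightarrow (X,Y)$ be an admissible morphism between smooth
pairs of the same codimension $n$. Its restriction $g:T \rightarrow Y$ is
finite and flat. We put
$$
f^\sharp=\pur{X',T} \circ \tra f \circ \pur{X,Y}^{-1}:
 M(Y)\tw n \rightarrow M(T)\tw n.
$$
No transversality is assumed: the scheme $Y \times_X X'$ may be nonreduced
along $T$.
\end{num}

\begin{prop} \label{prop:key}
Generically along $Y$, one has $f^\sharp=\tra g\tw n$.
\end{prop}
\begin{proof}
By Lemma \ref{lm:transp}(b) and (c), we can treat each component of $Y$
and of $T$ separately. So assume both are connected, and let $t$ be the
generic point of $T$. By (c) and (P1), $f^\sharp$ does not change if we
replace $X'$ by an open neighborhood of $T$, or pull $f$ back along an
excisive morphism. Nor does it change if we compose $f$ with an excisive
morphism $u:X \rightarrow X_0$: apply (c) to $u \circ f$ and to the graph
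of $f$, which is open in $X \times_{X_0} X'$. Using a chart, we may
therefore assume that
$$
X=Y \times \Aff^n, \qquad f=(\rho,s),
$$
where $\rho|_T=g$ and $s=(s_1,\dots,s_n)$ vanishes on $T$. As $g$ is
finite, shrinking $Y$ allows us to shrink $X'$ at will around $t$.

\smallskip
\emph{Choice of parameters.} Take a maximal subfamily $(s_i)_{i \in I}$
which is linearly independent in $\mathfrak m_t/\mathfrak m_t^2$.
Complete it to a regular system of parameters $\pi=(\pi_1,\dots,\pi_n)$ of
$\cO_{X',t}$, with $\pi_i=s_i$ for $i \in I$. Write $s=B\pi$, where $B$ is
an $n \times n$ matrix over $\cO_{X',t}$. Modulo $\mathfrak m_t$, the row
of $B$ of index $i \in I$ is the $i$-th basis vector, and the other rows
are linear combinations of these. Hence $B$ is idempotent modulo
$\mathfrak m_t$. After shrinking, $\pi:X' \rightarrow \Aff^n$ is a smooth
morphism with zero fibre $T$, the equality $s=B\pi$ holds on $X'$, and
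$B|_T$ is idempotent. These conditions persist under further shrinking.

\smallskip
\emph{The homotopy.} The scheme
$$
D=\{(z,w,\lambda) \in X' \times \Aff^n \times \Aff^1 \mid \pi(z)=\lambda w\}
$$
is smooth of pure dimension $\dim X'+1$, since
$D \rightarrow \Aff^n \times \Aff^1$ is a base change of $\pi$.
Its closed subscheme $w=0$ is $T \times \Aff^1$. Define
$F:D \rightarrow Y \times \Aff^n \times \Aff^1$ by
\begin{equation} \label{eq:homotopy}
F(z,w,\lambda)=\big(\rho(z),\ (1-\lambda)w+\lambda B(z)w,\ \lambda\big).
\end{equation}
Over $\lambda=1$ we find $D_1=X'$ and $F_1=f$. Over $\lambda=0$ we find
$D_0=T \times \Aff^n$ and $F_0=g \times 1$. On $T \times \Aff^1$, the map
$F$ is the finite morphism $g \times 1$ to $Y \times 0 \times \Aff^1$.

We claim that $F$ is quasi-finite at each point of $T \times \Aff^1$.
If $\lambda=1$ at this point, this is the hypothesis on $f$. Otherwise the
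matrix $(1-\lambda)\mathrm{Id}+\lambda B$ is invertible there, since its
eigenvalues belong to $\{1,1-\lambda\}$. Near the point, the inverse image
of $Y \times 0 \times \Aff^1$ is then $\{w=0\}$, on which $F$ is finite.
This proves the claim.

Replace $D$ by the open set where $F$ is quasi-finite, which contains
$D_0$, $D_1$ and $T \times \Aff^1$. Then
$$
F:(D,T \times \Aff^1) \rightarrow (X \times \Aff^1,Y \times \Aff^1)
$$
is admissible. Lemma \ref{lm:transp}(c) and (P1) apply to the inclusions
of the fibres over $0$ and $1$. They show that $F_0^\sharp$ and
$F_1^\sharp$ both equal $F^\sharp$, once we identify $M(Y \times \Aff^1)$
with $M(Y)$ and $M(T \times \Aff^1)$ with $M(T)$. By Lemma
\ref{lm:transp}(a) and (P2), we conclude that
$f^\sharp=(g \times 1)^\sharp=\tra g\tw n$.
\end{proof}

\begin{rem}
For $f(z)=z^e$ on $(\Aff^1,0)$, with $e \geq 2$, the homotopy is
$w \mapsto (1-\lambda)w+\lambda^ew^e$. As $\lambda$ goes from $1$ to $0$,
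all zeros but one leave the origin and escape to infinity. This is why we
need quasi-finite morphisms even when $f$ is finite.
\end{rem}

\subsection{The differentials} \label{sec:diff}

\begin{thm}[{\cite[Prop. 1.15]{Deg3}}] \label{thm:mot}
Let $X$ be a smooth scheme, $x \in X^{(p)}$ and $y \in X^{(p+1)}$.
Then $d^x_y=\partial^x_y\tw p[1]$.
\end{thm}
\begin{proof}
Put $Z=\overline{\{x\}}$ and $Y=\overline{\{y\}}$. Both sides vanish if
$y \notin Z$, so assume $y \in Z$. Let $\nu:\tilde Z \rightarrow Z$ be the
normalization, $T=\nu^{-1}(Y)$, and $g:T \rightarrow Y$ the induced map.

By \eqref{eq:local} we may shrink $X$ around $y$. Since $\cO_{Z,y}$ has
dimension one and $\nu$ is finite, we can remove in this way any nowhere
dense closed subset of $Y$, of $T$ or of $Z-Y$. Moreover $\tilde Z$ is
smooth at the points above $y$. So we can assume that $X$ is connected,
that $Y$, $Z-Y$, $\tilde Z$ and $T$ are smooth, and that the generic points
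of $T$ are the points above $y$. We identify $\tilde Z-T$ with $Z-Y$.

\smallskip
\emph{Extension of $\nu$.} Let $m=\dim Z$. Near $y$, choose \'etale
coordinates $a_1,\dots,a_{m+p}$ on $X$ in which $Y$ has equations
$a_m=\dots=a_{m+p}=0$. One of these last $p+1$ functions is nonzero on $Z$,
say $a_m$. Consider the smooth morphism
$$
a=(a_1,\dots,a_m):X \rightarrow \Aff^m.
$$
Near $y$, the zero set of $a_m$ on $Z$ is $Y$, and $a|_Y$ is quasi-finite.
Thus $a|_Z$ is quasi-finite at $y$, and we shrink $X$ so that it is
quasi-finite everywhere. Put
$$
X'=\tilde Z \times_{\Aff^m} X.
$$
This scheme is smooth of relative dimension $p$ over $\tilde Z$, and the
projection $f:X' \rightarrow X$ is quasi-finite. The graph of $\nu$ embeds
$\tilde Z$ in $X'$ as a closed subscheme on which $f$ restricts to $\nu$.
Hence $f$ is admissible both as a map $(X',\tilde Z) \rightarrow (X,Z)$ and
as a map $(X',T) \rightarrow (X,Y)$. So is its restriction
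$$
h:\big(f^{-1}(X-Y),\tilde Z-T\big) \rightarrow (X-Y,Z-Y).
$$

\smallskip
\emph{Comparison of the boundaries.} By Lemma \ref{lm:transp}(b) and (c),
we have a morphism of exact sequences
$$
\xymatrix@R=18pt@C=20pt{
0\ar[r] & L_{Z-Y}(X-Y)\ar[r]\ar[d] & L_Z(X)\ar[r]\ar^{\tra f}[d]
 & L_Y(X)\ar[r]\ar^{\tra f}[d] & 0 \\
0\ar[r] & L_{\tilde Z-T}(X'-T)\ar[r] & L_{\tilde Z}(X')\ar[r]
 & L_T(X')\ar[r] & 0,
}
$$
whose left arrow is $\tra h$ followed by the inclusion of $f^{-1}(X-Y)$ in
$X'-T$. Passing to connecting morphisms and applying purity gives a
commutative square
$$
\xymatrix@R=20pt@C=50pt{
M(Y)\tw{p+1}\ar^-{d_{X,Z,Y}}[r]\ar_{f^\sharp}[d]
 & M(Z-Y)\tw p[1]\ar^{h^\sharp[1]}[d] \\
M(T)\tw{p+1}\ar^-{d_{X',\tilde Z,T}}[r] & M(\tilde Z-T)\tw p[1].
}
$$
By Proposition \ref{prop:key}, the left arrow is $\tra g\tw{p+1}$
generically along $Y$, and the right arrow is the identity generically
along $Z-Y$. By Lemma \ref{lm:smooth}, the bottom arrow is
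$\partial_{\tilde Z,T}\tw p$ generically along $T$. Therefore
$$
d_{X,Z,Y}=\big(\partial_{\tilde Z,T} \circ \tra g\tw 1\big)\tw p
$$
after restriction to any small enough neighborhood of $y$. Decompose $M(T)$
according to the connected components of $T$ and pass to the limit over
these neighborhoods. The left side becomes $d^x_y$ by \eqref{eq:local}, and
the right side becomes $\partial^x_y\tw p[1]$ by \eqref{eq:partial}.
\end{proof}

\section{Cohomological realization} \label{sec:real}

\begin{num}
The passage to realizations is formal, and we follow \cite[\S 2]{Deg3}.
Let $H:\dmgm^{op} \rightarrow \A$ be a cohomological functor to a
Grothendieck abelian category. Extend it by filtered colimits to a functor
$\bar H$ on pro-motives, and put
\begin{align*}
H^{q,n}_r(X)&=H\big(M(X)(-n-r)[-q-r]\big), \\
\hat H^{q,n}_r(E)&=\bar H\big(M(E)(-n-r)[-q-r]\big).
\end{align*}
The norms and residues of the cycle premodule $\hat H^{q,n}_*$ are by
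definition induced by the morphisms $\varphi_*$ and $\partial_v$. So the
map \eqref{eq:Rost} is induced by $\partial^x_y$, and we denote it by
$\hat H(\partial^x_y)$.

The coniveau spectral sequence of a smooth scheme $X$ is obtained by
applying $\bar H$ to the motivic exact couple. In degree $r$, its first
page is
$$
E_1^{p,q}(X,n)_r=\bar H\big(Gr_p(X)(-n-r)[-p-q-r]\big),
$$
and $d_1$ is induced by $d$. A product of pro-motives is the cofiltered
limit of its finite subproducts, so $\bar H$ takes it to a direct sum.
Thus \eqref{eq:gr} identifies this page with Rost's groups of cycles:
\begin{equation} \label{eq:E1}
E_1^{p,q}(X,n)_r=\bigoplus_{x \in X^{(p)}} \hat H^{q,n}_{r-p}(\kappa(x))
 =C^p(X;\hat H^{q,n}_*)_r.
\end{equation}
\end{num}

\begin{thm} \label{thm:real}
Let $q$ and $n$ be integers.
\begin{enumerate}
\item[(i)] For every smooth scheme $X$ and every $p$, Rost's map
$d^p_{X,\hat H^{q,n}}$ takes values in the direct sum and equals
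$d_1^{p,q}$. Thus \eqref{eq:E1} is an equality of complexes
$E_1^{*,q}(X,n)=C^*(X;\hat H^{q,n}_*)$.
\item[(ii)] The cycle premodule $\hat H^{q,n}_*$ is a cycle module.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:mot}, the components of $d_1^{p,q}$ are the maps
$\hat H(\partial^x_y)$. So Rost's map, which a priori has values in the
product over $X^{(p+1)}$, is $d_1^{p,q}$ followed by the canonical
monomorphism from the sum to the product. This proves (i).

For (ii), let $W$ be an integral scheme essentially of finite type over
$k$, with generic point $\eta$. We must check the two axioms of
\cite[(2.1)]{Ros}:
\begin{itemize}
\item[(FD)] if $W$ is normal, the family of maps
$\hat H(\partial^\eta_w)$, for $w \in W^{(1)}$, factors through the direct
sum;
\item[(C)] if $W$ is local of dimension $2$ with closed point $s$, then
$$
\sum_{w \in W^{(1)}} \hat H(\partial^w_s) \circ \hat H(\partial^\eta_w)=0.
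$$
\end{itemize}
A nonempty open subset of $W$ omits only finitely many points of
codimension one. So we can assume that $W$ is a localization of an integral
closed subscheme of some $\Aff^N$. The map $\partial^x_y$ depends only on
the local ring of $\overline{\{x\}}$ at $y$, so it can be computed in
$\Aff^N$. By (i) for $\Aff^N$, the family in (FD) is the restriction of
$d_1$ to the summand $\eta$, followed by a projection. The sum in (C) is
the component of $d_1 \circ d_1=0$ from $\eta$ to $s$. Both axioms follow.
\end{proof}

\begin{rem}
In particular $E_2^{p,q}(X,n)$ is Rost's Chow group with coefficients
$A^p(X;\hat H^{q,n}_*)$. The Bloch--Ogus description of this group as sheaf
cohomology, and the applications to algebraic equivalence, are derived from
this point on in \cite[\S\S 2.2--2.3]{Deg3}. Those arguments apply
unchanged.
\end{rem}

\end{document}
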